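\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbr}{\boldsymbol{\beta}}
\newcommand{\wo}{w_\circ}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ea}{\mathtt{a}}
\newcommand{\eb}{\mathtt{b}}
\newcommand{\en}{\mathtt{n}}
\newcommand{\eo}{\mathtt{o}}
\newcommand{\es}{\mathtt{s}}
\newcommand{\xW}{x^{\mathrm W}}
\newcommand{\xD}{x^{\mathrm D}}
\newcommand{\OW}{\Omega^{\mathrm W}}
\newcommand{\OD}{\Omega^{\mathrm D}}
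\newcommand{\rel}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SL}{SL}

\title{Comparing weave and Deodhar seeds in Lusztig coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate ring of a braid variety carries a cluster structure built from Demazure weaves and another built from Deodhar hypersurfaces. Casals, Galashin, Gorsky, Shen, Sherman-Bennett and Simental proved that the two agree. We give a short proof of their theorem in all Lie types. When the edges of the weave are labeled by Lusztig's factorization parameters, a single label is a local equation for each Deodhar hypersurface, and the orders of all the labels along that hypersurface form the corresponding Lusztig cycle. The seeds can then be compared from their definitions, without any theorem on cluster algebras.
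\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a new proof that the weave and Deodhar cluster structures on a braid variety are the same. Weave cluster variables are defined through tropical rules, and Deodhar cluster variables through orders of vanishing. We exhibit a chart in which the tropical rules compute those orders of vanishing. The equality of the cluster variables then amounts to inverting a unitriangular matrix.

\subsection{Scientific context}
Cluster structures on braid varieties of arbitrary type have two sources.
\begin{enumerate}
\item Casals, E.~Gorsky, M.~Gorsky, Le, Shen and Simental \cite{Weave} attach a seed on the braid variety $X(\beta)$ to each Demazure weave $\ww$ for a braid word $\beta$. It consists of a torus $T_\ww$, variables $\xW_e$ and a 2-form $\OW$, which records the exchange matrix.
\item Galashin, Lam and Sherman-Bennett \cite{Deodhar}, following their work with Speyer in type A \cite{Plabic}, attach a seed on the double braid variety $R(\dbr)$ to each double braid word $\dbr$. It consists of a torus $T_{\dbr}$, variables $\xD_e$ and a 2-form $\OD$.
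\end{enumerate}
The two constructions were identified in \cite{Comparison}. Later accounts, such as \cite{Survey,Mizuno}, refer to that article, and we know of no other proof.

The argument of \cite{Comparison} starts from the main theorems of both \cite{Weave} and \cite{Deodhar}. The results of \cite{GLS} on units and irreducible elements of cluster algebras match the mutable variables up to frozen monomials. These monomials are removed by lengthening the word and using factoriality, after showing that both families of variables are polynomials unaffected by the lengthening. Further arguments match the indices and fix the scalars. The 2-forms are compared for words in positive letters, and the general case is reduced to this one by the invariance of the forms under changes of seed.

\subsection{Main result}
Let $G$ be a simple, simply connected complex algebraic group. As in \cite{Comparison,Deodhar}, double braid words are assumed to have Demazure product $\wo$.

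\begin{mainthm}[\cite{Comparison}]
Let $\dbr$ be a double braid word, with braid word $\beta=\dbr^{(-|+)}$ and double inductive weave $\ww$. There is an isomorphism $\varphi:R(\dbr)\to X(\beta)$ such that
\begin{enumerate}
\item $\varphi(T_{\dbr})=T_\ww$;
\item $\varphi^*\xW_e=\xD_e$ for every index $e$;
\item $\varphi^*\OW=\OD$.
\end{enumerate}
The two seeds have the same frozen indices, and $\varphi^*$ identifies the weave cluster structure on $\C[X(\beta)]$ with the Deodhar cluster structure on $\C[R(\dbr)]$.
\end{mainthm}

The new step is Proposition \ref{prop:key}, which says that a Lusztig cycle is the order of vanishing of the Lusztig parameters along a Deodhar hypersurface. It treats mutable and frozen indices, positive and negative letters, and all Lie types at once. From \cite{Weave,Deodhar} we take only the constructions of the two seeds, and we state what we use as it is needed. We do not use that either seed generates the coordinate ring, or even that the weave variables are regular. Table \ref{table:inputs} compares the two proofs.

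\begin{table}[h]
\caption{What each proof uses beyond the constructions of the seeds.}\label{table:inputs}
\small
\begin{tabular}{|p{1.8cm}|p{6.9cm}|p{5.2cm}|}
\hline
 & In \cite{Comparison} & Here\\ \hline
Variables & Both cluster structure theorems; units, irreducibility and factoriality; stability under lengthening the word; a formula for the Cartan elements $h_c$ & The same formula for $h_c$, applied to two labelings of the weave; Proposition \ref{prop:key}\\ \hline
2-forms & A computation for positive letters; invariance of $\OD$ under double braid moves and of $\OW$ under change of weave & One computation for letters of either sign\\ \hline
\end{tabular}
\end{table}

Several ingredients are due to others. The map $\varphi$, the argument for the tori and the formula \eqref{eq:hu} come from \cite{Comparison}, and we include their short proofs. Our computation of the 2-form is that of \cite[Section 5.4]{Comparison}, rewritten with a Weyl-invariant pairing so that it also covers negative letters. Lusztig's identities \cite{Lusztig,BZ} are the motivation for the tropical rules in \cite[Section 4]{Weave}. Tropicalizing by taking orders of subtraction-free expressions is a standard device \cite{Lusztig,BFZ}, and Kamnitzer \cite{Kamnitzer} relates Lusztig data to orders of minors on the affine Grassmannian. Finally, formula \eqref{eq:ordh} appears in \cite[Section 4.9]{Comparison} as a consequence of the Main Theorem. That article also proves it combinatorially in type A, and remarks that the algorithm of \cite[Section 7]{Deodhar} could give another proof. Here it is proved first and directly.

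Notation and the standard facts (F1)--(F4) on flags are collected in Appendix \ref{app}.

\section{Comparison of algebraic varieties}

\subsection{Braid words and double braid words}
We number the letters of a double braid word \emph{from the right}: $\dbr=i_N\cdots i_1$, with $i_c\in\pm I$. This lets one index serve both constructions. In \cite{Comparison,Deodhar}, our letter $i_c$ has index $N+1-c$, and the objects $w_c,X_c,Y_c,h_c$ below have index $N-c$.

Starting from the empty word $\beta_0$, define words in the alphabet $I$ by
\[
\beta_c=\begin{cases}\beta_{c-1}\,j_c,\quad j_c:=i_c,&\text{if } i_c>0,\\
j_c\,\beta_{c-1},\quad j_c:=|i_c|^*,&\text{if } i_c<0.\end{cases}
\]
We say that step $c$ is \emph{on the right} in the first case and \emph{on the left} in the second. The list of the $j_c$ with their sides is the double string of $\dbr$. The final word is $\beta=\dbr^{(-|+)}:=\beta_N$, and we write its letters as $\beta=b_1\cdots b_N$.

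Let $w_c\in W$ be the Demazure product of $\beta_c$, so that $w_N=\wo$. An index $c\in\{1,\dots,N\}$ is \emph{solid} if $w_c=w_{c-1}$, and \emph{hollow} otherwise. The set $J$ of solid indices will index both seeds.

\subsection{The two varieties}
The braid variety $X(\beta)$ consists of the chains of flags
\[
B=E_0\rel{s_{b_1}}E_1\rel{s_{b_2}}\cdots\rel{s_{b_N}}E_N=\wo B .
\]
Let $\cY$ be the variety of tuples $(X_c,Y_c)_{0\le c\le N}$ of weighted flags with $X_0=Y_0$ and
\[
X_{c-1}\rel{s_{j_c}}X_c,\ \ Y_c=Y_{c-1}\quad\text{if } i_c>0;
\qquad
Y_c\rel{s_{j_c}}Y_{c-1},\ \ X_c=X_{c-1}\quad\text{if } i_c<0 .
\]
By (F1), $\cY$ is an iterated affine line bundle over $G/U$. It is therefore smooth and irreducible, of dimension $\dim G/U+N$. Let $\cY^\circ\subset\cY$ be the open set where $\pos(Y_N,X_N)=\wo$. The double braid variety is $R(\dbr)=\cY^\circ/G$.

\subsection{The isomorphism}
Deleting the prescribed repetitions from $Y_N,\dots,Y_0=X_0,\dots,X_N$ identifies $\cY$ with the variety of chains of weighted flags
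\begin{equation}\label{eq:chain}
F_0\rel{s_{b_1}}F_1\rel{s_{b_2}}\cdots\rel{s_{b_N}}F_N .
\end{equation}
The part of this chain from $Y_c$ to $X_c$ spells $\beta_c$.

\begin{proposition}\label{prop:iso}
Each $G$-orbit in $\cY^\circ$ contains a unique chain with $F_0=U$ and $\pi(F_N)=\wo B$. Sending it to $(\pi(F_p))_p$ defines an isomorphism $\varphi:R(\dbr)\to X(\beta)$.
\end{proposition}

\begin{proof}
The group $G$ acts transitively on pairs formed by a weighted flag and a flag in position $\wo$ to it, and the stabilizer of $(U,\wo B)$ is $U\cap B_-=\{1\}$. Hence $\cY^\circ\cong G\times S$, where $S$ is the variety of chains in the statement. By (F1), both $S$ and $X(\beta)$ are identified with
\[
\{z\in\C^N:\ \sx_{b_1}(z_1)\dot s_{b_1}\cdots\sx_{b_N}(z_N)\dot s_{b_N}\in\wo B\},
\]
and these identifications commute with $\pi$.
\end{proof}

From now on we omit $\varphi^*$, and regard rational functions on $X(\beta)\cong R(\dbr)$ as $G$-invariant rational functions on $\cY$.

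\section{Comparison of tori}

\subsection{The double inductive weave}\label{ssec:weave}
A Demazure weave is a planar diagram of a sequence of moves on words, read downwards, with edges colored by $I$. A move $jj\to j$ is a \emph{trivalent vertex}. A braid or commutation move is a \emph{braid vertex}, of valence $4$, $6$, $8$ or $12$.

The double inductive weave $\ww=\ww_N$ of \cite[Section 6.4]{Weave} is built in $N$ steps from the empty weave. The weave $\ww_c$ has $\beta_c$ at the top, and its sequence $\eta_c$ of bottom edges spells a reduced word for $w_c$. Step $c$ adds a new top edge $\en_c$ of color $j_c$ on the side of that step, and continues as follows.
\begin{itemize}
\item If $c$ is hollow, no vertex is added, and $\eta_c$ is $\eta_{c-1}$ with $\en_c$ adjoined.
\item If $c$ is solid, braid vertices first turn $\eta_{c-1}$ into a sequence $\eta'_c$ whose outermost edge $\eo_c$ on that side has color $j_c$. A trivalent vertex $v_c$ then merges $\eo_c$ and $\en_c$ into a southern edge $\es_c$. Thus $\eta_c$ is $\eta_c'$ with $\eo_c$ replaced by $\es_c$.
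\end{itemize}
Our arguments apply to any choice of the braid vertices. The sequences $\eta_c$ and $\eta'_c$, and those between consecutive braid vertices, are called \emph{slices}. Every slice spells a reduced word.

We place the flags of a chain in the $N+1$ top regions of $\ww$, from left to right. The slice $\eta_c$ then runs from the region of $Y_c$ to the region of $X_c$.

\subsection{The two tori}
The \emph{weave torus} $T_\ww$ consists of the points of $X(\beta)$ that extend to a labeling of all regions by flags, with the two flags beside each edge of color $j$ in position $s_j$. The \emph{Deodhar torus} $T_{\dbr}\subset R(\dbr)$ is defined by the conditions $\pos(Y_c,X_c)=w_c$ for all $c$.

\begin{proposition}\label{prop:tori}
We have $\varphi(T_{\dbr})=T_\ww$.
\end{proposition}

\begin{proof}
If a labeling exists, then (F2) along $\eta_c$ gives $\pos(Y_c,X_c)=w_c$. Conversely, assume these conditions, and suppose that $\ww_{c-1}$ has been labeled. If $c$ is hollow there is nothing to check. Let $c$ be solid and, by symmetry, on the right. The labeling extends across the braid vertices by (F2). It remains to show that $E\rel{s_{j_c}}\pi(X_c)$, where $E$ is the flag to the left of $\eo_c$. Both flags are in position $s_{j_c}$ to $\pi(X_{c-1})$, so by (F3) the only alternative is $E=\pi(X_c)$. In that case the other edges of $\eta'_c$ would give $\pos(Y_c,X_c)=w_cs_{j_c}\ne w_c$.
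\end{proof}

\section{Comparison of cluster variables}

We express the Cartan elements of the Deodhar construction through two labelings of the edges of $\ww$. The first gives their factorization into weave variables. The second gives their orders along the Deodhar hypersurfaces.

\subsection{Reduced products}
Let $\eta=(\ea_1,\dots,\ea_r)$ be a sequence of edges whose colors $l_1\cdots l_r$ form a reduced word for $w$. For nonzero labels $f=(f_\ea)$, put
\[
\chi^\eta_p:=s_{l_r}\cdots s_{l_{p+1}}\chi_{l_p},\qquad
h_\eta(f):=\prod_{p=1}^r\chi_p^\eta(f_{\ea_p})\in H .
\]
Each $\chi_p^\eta$ is a positive coroot, since the word is reduced.

\begin{lemma}\label{lem:product}
If $g_p\in U\dot s_{l_p}\chi_{l_p}(f_{\ea_p})U$ for all $p$, then $g_1\cdots g_r\in U\dot w\,h_\eta(f)\,U$.
\end{lemma}

\begin{proof}
Suppose that $vs_j>v$. Any element of $U$ can be written as $\sx_j(z)n$ with $\dot s_j^{-1}n\dot s_j\in U$, and we have $\dot v\sx_j(z)\dot v^{-1}\in U$. Hence $\dot vU\dot s_j\subset U\dot v\dot s_jU$. As $H$ normalizes $U$, induction on $r$ places $g_1\cdots g_r$ in the double coset of $\prod_p\dot s_{l_p}\chi_{l_p}(f_{\ea_p})$. Moving the torus factors to the right turns this product into $\dot w\,h_\eta(f)$.
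\end{proof}

For solid $c$, let $\kappa_c$ be the coroot $\chi_p^{\eta_c}$ at the position of $\es_c$. Put $\sigma_c:=1$ if $i_c>0$, and $\sigma_c:=\wo w_c$ if $i_c<0$. In the first case $\es_c$ comes last and $\kappa_c=\chi_{j_c}$. In the second it comes first and $\kappa_c=-w_c^{-1}\chi_{j_c}$. So in both cases
\begin{equation}\label{eq:kappa}
\sigma_c\kappa_c=\chi_{|i_c|}.
\end{equation}

\subsection{The Deodhar cluster variables}
We follow \cite[Section 2]{Deodhar}. On $T_{\dbr}$, define the \emph{Cartan elements} $h_c\in H$, written $h^+$ there, and the \emph{chamber minors} $\Delta_c$ by
\[
Y_c^{-1}X_c=U\dot w_ch_cU\quad(0\le c\le N),\qquad
\Delta_c:=\omega_{|i_c|}(\sigma_c(h_c))\quad(c\in J).
\]
The $\Delta_c$ are a basis of the character lattice of $T_{\dbr}$ \cite[Proposition 2.12]{Deodhar}.

For $e\in J$, the \emph{Deodhar hypersurface} $V_e\subset\cY$ is the closure of
\[
V_e^\circ:=\{\pos(Y_c,X_c)=w_c\text{ for all }c<e,\quad \pos(Y_e,X_e)\ne w_e\}.
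\]
By (F3), the position $\pos(Y_e,X_e)$ is constant on $V_e^\circ$. The definition in \cite{Deodhar} also requires the later positions to be obtained from it by Demazure products. By (F2) and (F3), this holds for a general choice of the later flags, so the closure is the same. Each $V_e$ is irreducible of codimension one \cite[Proposition 2.19]{Deodhar}, and we write $\ord_e$ for the order along it.

The \emph{Deodhar cluster variable} $\xD_c$ is the unique character of $T_{\dbr}$ with $\ord_e\xD_c=\delta_{ec}$ for all $e\in J$ \cite[Proposition-Definition 1.3]{Deodhar}. The index $e$ is mutable if $V_e$ meets $\cY^\circ$, and frozen otherwise.

\subsection{The weave cluster variables}
Each kind of vertex corresponds to an identity in $G$:
\begin{equation}\label{eq:lusztig}
\sy_j(a_1)\sy_j(a_2)=\sy_j(a_1+a_2),\qquad
\underbrace{\sy_i(a_1)\sy_j(a_2)\cdots}_{m_{ij}}=\underbrace{\sy_j(a'_1)\sy_i(a'_2)\cdots}_{m_{ij}} .
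\end{equation}
Here $m_{ij}$ is the order of $s_is_j$, and the $a'_p$ are \emph{subtraction-free} rational functions of the $a_p$; see \cite{Lusztig} and \cite[Theorem 3.1]{BZ}. The formulas for $\sx$ and for $\sy$ are the same, because an automorphism of $G$ exchanges $\sx_i(a)$ and $\sy_i(a)$. For example, when $m_{ij}=3$,
\[
(a_1',a_2',a_3')=\Big(\frac{a_2a_3}{a_1+a_3},\ a_1+a_3,\ \frac{a_1a_2}{a_1+a_3}\Big).
\]
The \emph{tropical Lusztig rules} are obtained from these formulas by replacing $(+,\times,\div)$ with $(\min,+,-)$, and positive constants with $0$. They take nonnegative integers to nonnegative integers.

For $e\in J$, the \emph{Lusztig cycle} $\nu_e$ is the following function from edges to $\Z_{\ge0}$. It equals $1$ on $\es_e$. It vanishes on the other edges of $\ww_e$ and on all top edges of $\ww$. At each vertex added after $v_e$, it propagates downwards by the tropical rules. The index $e$ is mutable if $\nu_e$ vanishes on $\eta_N$, and frozen otherwise.

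The \emph{weave cluster variables} $\xW_e$, $e\in J$, are nonzero rational functions on $X(\beta)$. They are constructed in \cite[Lemma 5.9, Theorem 5.12 and Section 6]{Weave} so as to have the following property, which is all that we use about them.
\begin{itemize}
\item[(W)] Put $u_\ea:=\prod_{e\in J}(\xW_e)^{\nu_e(\ea)}$ for each edge $\ea$. At a general point, the chain \eqref{eq:chain} extends to a labeling of all regions by weighted flags such that
\[
F^{-1}F'=U\dot s_j\chi_j(u_\ea)U
\]
whenever $F$ and $F'$ lie to the left and to the right of an edge $\ea$ of color $j$.
\end{itemize}
In \cite{Weave} the edge carries an element of the form $\sx_j(z)\dot s_j\chi_j(u_\ea)$; we have kept only its double coset.

For $\eta_c=(\ea_1,\dots,\ea_r)$, define the cocharacter $\gamma_{c,e}:=\sum_p\nu_e(\ea_p)\chi_p^{\eta_c}$. Property (W) and Lemma \ref{lem:product} give
\begin{equation}\label{eq:hu}
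h_c=h_{\eta_c}(u)=\prod_{e\in J}\gamma_{c,e}(\xW_e).
\end{equation}
For the same reason, $h_c=h_\eta(u)$ for every slice $\eta$ obtained from $\eta_c$ by passing braid vertices.

\subsection{Lusztig cycles as orders of vanishing}
Take independent variables $t_1,\dots,t_N$. Label the top edge $\en_c$ by $t_c$, and propagate the labels downwards by the identities \eqref{eq:lusztig} themselves. Every edge $\ea$ receives a subtraction-free, hence nonzero, rational function $t_\ea$.

These labels are functions on a chart of $\cY$. A computation in $\SL_2$ gives
\begin{equation}\label{eq:sl2}
\sy_j(a)=\sx_j(a^{-1})\,\dot s_j\chi_j(a)\,\sx_j(a^{-1})\qquad(a\neq0).
\end{equation}
Let $t^{(1)},\dots,t^{(N)}$ be the top labels listed from left to right. For $g\in B_-$, set
\[
F_p:=g\,\sy_{b_1}(t^{(1)})\cdots\sy_{b_p}(t^{(p)})\,k_pU,
\qquad k_0:=1,\quad k_p:=\chi_{b_p}(t^{(p)})^{-1}s_{b_p}(k_{p-1})\in H .
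\]
By \eqref{eq:sl2}, $F_{p-1}^{-1}F_p=U\dot s_{b_p}U$, so this defines a morphism $B_-\times(\C^\times)^N\to\cY$. It is injective: $F_0$ determines $g$, and then each $\pi(F_p)$ determines $t^{(p)}$. Its source and target are smooth and irreducible of the same dimension, so it is an open embedding by Zariski's main theorem.

Suppose that $Y_c=F_p$ and $X_c=F_q$ in \eqref{eq:chain}. Then $Y_c^{-1}X_c=Uk_p^{-1}M_ck_qU$, where $M_c$ is the product of the factors $\sy$ along the top of $\ww_c$. No vertex changes this product. Hence, if $\eta_c=(\ea_1,\dots,\ea_r)$ has colors $l_1,\dots,l_r$, then
\begin{equation}\label{eq:M}
Y_c^{-1}X_c=Uk_p^{-1}M_ck_qU,\qquad M_c=\sy_{l_1}(t_{\ea_1})\cdots\sy_{l_r}(t_{\ea_r}).
\end{equation}

\begin{proposition}\label{prop:key}
Let $e\in J$. Then $\ord_e t_\ea=\nu_e(\ea)$ for every edge $\ea$. Moreover, for every $c$ and every character $\lambda$ of $H$,
\begin{equation}\label{eq:ordh}
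\ord_e\lambda(h_c)=\langle\lambda,\gamma_{c,e}\rangle .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for $V_e$.} The labels of the edges of $\ww_e$ other than $\en_e$ and $\es_e$ are subtraction-free functions of $t_1,\dots,t_{e-1}$. Let $O$ be the dense open subset of the chart where they are all regular and nonzero. The label of $\es_e$ is
\[
\tau:=t_{\eo_e}+t_e .
\]
At a point of $O$, equations \eqref{eq:sl2} and \eqref{eq:M} and Lemma \ref{lem:product} show that $\pos(Y_c,X_c)=w_c$ for all $c<e$. They show the same for $c=e$ if $\tau\ne0$. If $\tau=0$, the first or last factor of $M_e$ disappears, and $\pos(Y_e,X_e)$ is shorter than $w_e$. Thus $V_e^\circ\cap O=\{\tau=0\}$. This set is closed in $O$, so it equals $V_e\cap O$. It is nonempty, being the graph $t_e=-t_{\eo_e}$.

Since $t_{\eo_e}$ depends only on $t_1,\dots,t_{e-1}$, we may replace the coordinate $t_e$ on $O$ by $\tau$. As $V_e$ is irreducible, $\ord_e$ is the order in the variable $\tau$ in these coordinates.

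\emph{Step 2: the orders of the labels.} We have $\ord_e\tau=1$. The other labels of $\ww_e$ and all top labels of $\ww$ are units on $O$, so they have order $0$. These are the initial values of $\nu_e$.

Let $P$ be the set of ratios of nonzero polynomials with nonnegative coefficients in the independent variables $\tau$ and $t_c$, $c\ne e$. It is closed under sums, products and quotients. Terms of lowest order in $\tau$ cannot cancel in a sum of such polynomials, so
\[
\ord_e(f+f')=\min(\ord_ef,\ord_ef')\qquad\text{for }f,f'\in P.
\]
The labels on $\eta_e$ lie in $P$, as do $t_{e+1},\dots,t_N$. All later labels are computed from these by subtraction-free formulas. They therefore lie in $P$, and their orders obey the tropical rules. This proves that $\ord_et_\ea=\nu_e(\ea)$.

\emph{Step 3: the Cartan elements.} By \eqref{eq:sl2}, \eqref{eq:M} and Lemma \ref{lem:product}, we have $h_c=w_c^{-1}(k_p^{-1})\,h_{\eta_c}(t)\,k_q$ at a general point of the chart. Any character of $H$ takes $k_p$ and $k_q$ to Laurent monomials in $t_1,\dots,t_N$, which have order $0$. Now \eqref{eq:ordh} follows from Step 2.
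\end{proof}

\begin{example}
Take $G=\SL_3$ and $\dbr=(-2,1,2,1,-1,1,2)$, the running example of \cite{Comparison}. In our numbering $J=\{3,4,6,7\}$. Put $a=t_1+t_3$ and $b=t_2+t_4$; these are the local equations of $V_3$ and $V_4$. Step $6$ begins with the braid move
\[
M_5=\sy_2(a)\,\sy_1(b)\,\sy_2(t_5)
=\sy_1\Big(\frac{bt_5}{a+t_5}\Big)\,\sy_2(a+t_5)\,\sy_1\Big(\frac{ab}{a+t_5}\Big).
\]
The orders in $a$ change from $(1,0,0)$ to $(0,0,1)$, and the orders in $b$ from $(0,1,0)$ to $(1,0,1)$. These are the values of $\nu_3$ and $\nu_4$. Steps $6$ and $7$ then add $t_6$ to the last label and $t_7$ to the first, after which all these orders are zero.
\end{example}

\subsection{Coincidence of cluster variables}

\begin{thm}\label{thm:variables}
We have $\xW_e=\xD_e$ for all $e\in J$. An index is frozen in one seed if and only if it is frozen in the other.
\end{thm}

\begin{proof}
For $c,e\in J$, put $A_{ec}:=\langle\omega_{|i_c|},\sigma_c\gamma_{c,e}\rangle$. Equations \eqref{eq:hu} and \eqref{eq:ordh} give
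\[
\Delta_c=\prod_{e\in J}(\xW_e)^{A_{ec}},\qquad \ord_e\Delta_c=A_{ec}.
\]
By the definition of the cycles, $\gamma_{c,e}=0$ for $e>c$ and $\gamma_{c,c}=\kappa_c$. By \eqref{eq:kappa}, the integer matrix $A$ is therefore unitriangular. Hence $\xW_f=\prod_c\Delta_c^{(A^{-1})_{cf}}$ is a character of $T_{\dbr}$ for each $f\in J$, and $\ord_e\xW_f=(AA^{-1})_{ef}=\delta_{ef}$. These two properties define $\xD_f$.

By (F4), the functions $\omega_i(h_N)$, $i\in I$, are regular on $\cY$, and $\cY^\circ$ is the set where none of them vanishes. By \eqref{eq:ordh}, $V_e$ thus meets $\cY^\circ$ exactly when $\gamma_{N,e}=0$. Now $\gamma_{N,e}$ is a combination of positive coroots whose coefficients are the nonnegative values of $\nu_e$ on $\eta_N$. So it is zero exactly when $\nu_e$ vanishes on $\eta_N$.
\end{proof}

\section{Comparison of exchange matrices}

\subsection{Setup and notation}
Write $x_c$ for $\xW_c=\xD_c$. The symmetrizer of $c\in J$ is $d_{j_c}$ in the weave seed and $d_{|i_c|}$ in the Deodhar seed. These are equal, and we denote them by $d_c$. To a skew-symmetric $J\times J$ matrix $Q$ we attach the 2-form
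\[
\Omega(Q):=\sum_{c,e\in J}Q_{ce}\dlog x_c\wedge\dlog x_e .
\]
It determines $Q$, because the $x_c$ are coordinates on $T_{\dbr}$. The 2-form of a seed with exchange matrix $\varepsilon$ is $\Omega(Q)$ for $Q_{ce}=d_c\varepsilon_{ce}$.

\subsection{The Deodhar 2-form}
For $c\in J$, put
\[
L_c^-:=\tfrac12\dlog\alpha_{|i_c|}(\sigma_c(h_{c-1})),\qquad
L_c^+:=\tfrac12\dlog\alpha_{|i_c|}(\sigma_c(h_c)).
\]
These are the two 1-forms attached to the crossing $c$ in \cite[Section 2.9]{Deodhar}, where they are expanded in grid minors by means of $\alpha_i=\sum_ka_{ik}\omega_k$. The Deodhar 2-form is
\begin{equation}\label{eq:OD}
\OD=\sum_{c\in J}\sign(i_c)\,2d_c\,L_c^-\wedge L_c^+ .
\end{equation}

\begin{remark}
The normalization and the order of the factors in \eqref{eq:OD} are those used in the proof in \cite[Section 5.4]{Comparison}. The display in \cite[Section 5.2]{Comparison}, where letters are numbered from the left, lists the factors in the opposite order and so differs by a global sign. Negating an exchange matrix changes no exchange relation, so this convention does not affect the cluster structure.
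\end{remark}

\subsection{The weave 2-form}
For edges $\ea$ and $\eb$, let $[\ea,\eb]$ be the skew-symmetric matrix with entries
\[
[\ea,\eb]_{ce}:=\tfrac12\big(\nu_c(\ea)\nu_e(\eb)-\nu_c(\eb)\nu_e(\ea)\big).
\]
The intersection numbers of the Lusztig cycles, multiplied by the symmetrizers, are given by the following matrices \cite[Definition 4.26, Lemma 4.28 and Section 6]{Weave}.
\begin{itemize}
\item For a sequence of edges $\eta=(\ea_1,\dots,\ea_r)$, put $Q_\eta:=\sum_{p<q}(\chi_p^\eta,\chi_q^\eta)\,[\ea_p,\ea_q]$.
\item For a trivalent vertex $v$ of color $j$, with upper left edge $\ea$, upper right edge $\eb$ and southern edge $\es$, put $Q_v:=2d_j\big([\ea,\es]+[\es,\eb]+[\eb,\ea]\big)$.
\item For a braid vertex $v$, with sequences $v^+$ of upper edges and $v^-$ of lower edges, put $Q_v:=Q_{v^+}-Q_{v^-}$.
\end{itemize}
The weave exchange matrix is defined by $(d_c\varepsilon_{ce})=Q_{\eta_N}+\sum_vQ_v$. Writing $\Omega_\eta:=\Omega(Q_\eta)$ and $\Omega_v:=\Omega(Q_v)$, we thus have
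\[
\OW=\Omega_{\eta_N}+\sum_{v\in\ww}\Omega_v .
\]
By bilinearity, $\Omega([\ea,\eb])=\dlog u_\ea\wedge\dlog u_\eb$.

\subsection{Equality of the 2-forms}

\begin{thm}\label{thm:forms}
We have $\OW=\OD$.
\end{thm}

\begin{proof}
For a slice $\eta$, consider the $\operatorname{Lie}(H)$-valued 1-forms $\theta_p:=\chi_p^\eta\otimes\dlog u_{\ea_p}$. Pairing their values by the invariant form $(\,,)$, we get
\begin{equation}\label{eq:theta}
\Omega_\eta=\sum_{p<q}(\theta_p\wedge\theta_q),\qquad \sum_p\theta_p=\dlog h_\eta(u).
\end{equation}
We build $\ww$ as in Section \ref{ssec:weave} and follow the quantity $\Omega_\eta+\sum_v\Omega_v$, where $\eta$ is the current bottom slice and $v$ runs over the vertices added so far. It starts at $0$ and ends at $\OW$.

\emph{A hollow step changes nothing.} The new edge has $u=1$. The other $\theta_p$ are either all unchanged or all acted on by $s_{j_c}$, which preserves $(\,,)$.

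\emph{A braid vertex $v$ changes nothing.} It replaces a block $v^+$ of the slice by $v^-$. The $\theta_p$ outside the block are unchanged. The sum of all the $\theta_p$ is unchanged by \eqref{eq:hu}, and hence so is their sum over the block. In \eqref{eq:theta}, the terms with at most one index in the block therefore keep the same total. By $W$-invariance, the remaining terms change from $\Omega_{v^+}$ to $\Omega_{v^-}$. The new summand $\Omega_v$ cancels this change.

\emph{A trivalent vertex $v_c$ adds the $c$th term of \eqref{eq:OD}.} Put
\[
\Theta:=\dlog h_{c-1},\qquad \theta:=\kappa_c\otimes\dlog u_{\eo_c},\qquad \xi:=\dlog(u_{\es_c}/u_{\eo_c}).
\]
The forms $\theta_p$ of $\eta'_c$ have sum $\Theta$. Passing to $\eta_c$ adds $\kappa_c\otimes\xi$ to the form $\theta$, which is the last of them if $i_c>0$ and the first if $i_c<0$. Hence
\[
\Omega_{\eta_c}-\Omega_{\eta'_c}=\sign(i_c)\,(\kappa_c,\Theta-\theta)\wedge\xi .
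\]
Since $u_{\en_c}=1$ and $(\kappa_c,\kappa_c)=2d_c$, the vertex contributes
\[
\Omega_{v_c}=\sign(i_c)\,2d_c\dlog u_{\eo_c}\wedge\dlog u_{\es_c}=\sign(i_c)\,(\kappa_c,\theta)\wedge\xi .
\]
The total change is $\sign(i_c)\,(\kappa_c,\Theta)\wedge\xi$. On the other hand, \eqref{eq:kappa} and $\dlog h_c=\Theta+\kappa_c\otimes\xi$ give
\[
2d_cL_c^-=(\kappa_c,\Theta),\qquad L_c^+=L_c^-+\xi .
\]
So the change equals $\sign(i_c)\,2d_c\,L_c^-\wedge L_c^+$, as claimed.
\end{proof}

\subsection{Proof of the Main Theorem}
Proposition \ref{prop:iso} provides $\varphi$. Assertions (1), (2) and (3) follow from Proposition \ref{prop:tori}, Theorem \ref{thm:variables} and Theorem \ref{thm:forms}, respectively. The two seeds have the same variables, frozen indices, symmetrizers and 2-form, and hence the same exchange matrix. They are therefore equal, and so are the cluster structures that they generate by mutation.\qed

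\appendix
\section{Notation and conventions}\label{app}

\subsection{Pinnings}
Let $B$ and $B_-$ be opposite Borel subgroups of $G$, let $H=B\cap B_-$, and let $U$ be the unipotent radical of $B$. The simple roots, simple coroots and fundamental weights are $\alpha_i$, $\chi_i$ and $\omega_i$, for $i\in I$. The Weyl group $W$ has simple reflections $s_i$ and longest element $\wo$. It acts on $H$ by conjugation, written $w(h)$, and $i^*$ is defined by $\chi_{i^*}=-\wo\chi_i$. The Demazure product of a word is the largest element of $W$, in the Bruhat order, that is the product of a subword.

We fix a pinning, and write $\sx_i(a)$, $\sy_i(a)$, $\chi_i(a)$ and $\dot s_i$ for the images of
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
under the $i$th homomorphism $\SL_2\to G$. The lift $\dot w$ is the product of the $\dot s_i$ along any reduced word for $w$.

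The Cartan matrix $a_{ij}=\langle\alpha_i,\chi_j\rangle$ has symmetrizers $d_i$, with $d_ia_{ij}=d_ja_{ji}$. The formula $(\chi_i,\gamma):=d_i\langle\alpha_i,\gamma\rangle$ defines a symmetric $W$-invariant form on $\operatorname{Lie}(H)$. In particular $(\chi_i,\chi_i)=2d_i$ and $d_{i^*}=d_i$.

\subsection{Flags and weighted flags}
Flags are points of $G/B$, weighted flags are points of $G/U$, and $\pi:G/U\to G/B$ is the projection. For flags, $gB\rel{w}g'B$ means $g^{-1}g'\in BwB$. For weighted flags $F=gU$ and $F'=g'U$, we put $F^{-1}F':=Ug^{-1}g'U$, and $F\rel{w}F'$ means $F^{-1}F'=U\dot wU$. The weaker condition $\pi(F)\rel{w}\pi(F')$ is written $\pos(F,F')=w$.

The following facts about the Bruhat decomposition are standard. See \cite[Chapter 8]{Springer} for the first three and \cite[Section 2]{FZ} for the last.
\begin{itemize}
\item[(F1)] The maps $z\mapsto\sx_j(z)\dot s_jU$ and $z\mapsto\sx_j(z)\dot s_jB$ are isomorphisms from $\C$ onto $U\dot s_jU/U$ and $Bs_jB/B$.
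\item[(F2)] If $\ell(vw)=\ell(v)+\ell(w)$, then two flags satisfy $E\rel{vw}E''$ if and only if $E\rel{v}E'\rel{w}E''$ for some flag $E'$.
\item[(F3)] Let $E\rel{v}E'$ and $vs_j<v$. Among the flags $E''$ with $E'\rel{s_j}E''$, exactly one satisfies $E\rel{vs_j}E''$, and all others satisfy $E\rel{v}E''$. The mirror statement holds on the left.
\item[(F4)] The functions $n\dot w_\circ hn'\mapsto\omega_i(h)$ on $B\wo B$, where $n,n'\in U$ and $h\in H$, extend to regular functions on $G$. The set where none of them vanishes is $B\wo B$.
\end{itemize}

\end{document}
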